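# Weakly coupled eigenvalues at an arbitrary gap edge of a periodic Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the eigenvalues that a weak localized perturbation creates at a gap edge of $-\Delta+V$, with $V$ periodic, and find their leading asymptotics. We assume nothing about the edge: several bands may meet there, and their extrema may be arbitrarily degenerate. The perturbation may change sign. For $d\ge2$ we also show that every even polynomial with an isolated zero at the origin occurs, up to bounded factors, as an edge profile of a smooth periodic potential. Consequently, arbitrarily many weakly coupled eigenvalues can occur in every dimension $d\ge 2$.

## 1. Introduction

Let $H_0=-\Delta+V$ on $\mathbb R^d$, where $V$ is real, $\mathbb Z^d$-periodic, and in $L^p_{\rm loc}$ with $p\ge2$, $p>d/2$. Let $\lambda_0$ be a finite endpoint of a spectral gap. Put $H=\pm(H_0-\lambda_0)$, choosing the sign and $\delta>0$ so that $\sigma(H)\cap[-2\delta,0)=\emptyset$. Write $H(k)$ for the Floquet fibres, and set
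$$E(k)=\operatorname{dist}(0,\sigma(H(k))),\qquad F=\{k\in\mathbb T^d:E(k)=0\}.$$

Throughout, $W\in L^1\cap L^\infty$ is real and nonzero, and $\gamma>0$ is small. Let
$$-\varepsilon_1(\gamma)\le-\varepsilon_2(\gamma)\le\cdots$$
be the eigenvalues of $H-\gamma W$ in $[-\delta,0)$, and let $N(\gamma)\le\infty$ be their number. They all tend to $0$ with $\gamma$.

### Previous results

Zelenko [Z, Theorems 4.1 and 4.2] treats *simple Morse–Bott edges*. This means that $0$ is a simple eigenvalue of $H(k)$ on $F$, that $F$ is a manifold of codimension $\nu$, and that the normal Hessian of $E$ is nondegenerate. For $W\ge0$ he proves that $N(\gamma)=\#F$ if $\nu\le2$, with asymptotics, and that $N(\gamma)=0$ if $\nu\ge3$. For sign-changing $W$ he obtains multiplicity bounds and absence results.

Borisov and Gadyl'shin [BG] ($d=1$) and Borisov [Bo] ($d=2$) give existence criteria and asymptotics for strongly localized perturbations of no fixed sign.

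Tao and Yang [TY] recently proved that, for generic bounded $V$, every edge is simple and nondegenerate. For every bounded $V$ in dimension two, $F$ is finite, by Filonov and Kachkovskiy [FK]. Degenerate edges are known for magnetic operators [Sht], discrete operators [FK] and quantum graphs [BK].

More is known at the bottom of the spectrum. Following Simon [Si] and Klaus [Kl], Weidl [We] counted weakly coupled eigenvalues of semibounded operators under indefinite perturbations. For Fourier multipliers there are asymptotics for particular symbols [AZ, HS, CM] and a general integrability criterion for existence [HHRV].

To my knowledge, neither the number nor the asymptotics of these eigenvalues was known at a general periodic gap edge.

### New results

Write $L=\log(1/\varepsilon)$. A *scale* is a function $\varphi=\varepsilon^{-\alpha}L^\beta$ with $\alpha,\beta\in\mathbb Q$. Scales are totally ordered by their growth as $\varepsilon\downarrow0$. For $\varphi\gg1$, the relation $\gamma\varphi(\varepsilon)\to1/\mu$ means
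$$\varepsilon\sim(\mu\gamma)^{1/\alpha}\big(\alpha^{-1}|\log\gamma|\big)^{\beta/\alpha}\quad(\alpha>0),\qquad \log\varepsilon\sim-(\mu\gamma)^{-1/\beta}\quad(\alpha=0).\tag{1}$$

Put $w=|W|^{1/2}$, $J=\operatorname{sgn}W$, $\mathfrak h=L^2(\{W\ne0\})$ and $q(u)=\int W|u|^2$. The symbol $n_+$ denotes the maximal dimension of a subspace on which a form is positive definite.

**Theorem 1.** For every edge there exist, depending only on $H$:

- an integer $s\ge0$;
- scales $\varphi_1\gg\dots\gg\varphi_r\gg1$, where $r\ge0$, $0\le\alpha_i<1$ and $\beta_i\in\{0,\dots,d\}$;
- spaces $0=\mathcal N_0\subset\dots\subset\mathcal N_r=\mathcal N$ of solutions of $Hu=0$ with $u=O(\langle x\rangle^s)$,

with the properties below. Put $\kappa=\dim\mathcal N$. In (b)–(d), assume $\int|W|\langle x\rangle^{2s}<\infty$ and put $p_i=n_+(q|_{\mathcal N_i})$.

**(a) Characterization.** Let $f\in L^2$ have compact support. If $f\perp\mathcal N$, then $\langle(H+\varepsilon)^{-1}f,f\rangle$ is bounded as $\varepsilon\downarrow0$. Otherwise it is asymptotic to $c_f\varphi_i$, where $c_f>0$ and $i$ is the least index with $f\not\perp\mathcal N_i$.

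**(b) Number.** For all small $\gamma$,
$$N(\gamma)=n_+\big(\mathcal N\ni u\mapsto\langle(J-\gamma K_0)^{-1}wu,wu\rangle\big),\tag{2}$$
where $K_0$ is the bounded self-adjoint operator defined in (8). In particular, **$N(\gamma)=\kappa$ for every $W\ge0$**.

If $\kappa<\infty$, then $N(\gamma)$ is constant for small $\gamma$, and $p_r\le N(\gamma)\le p_r+\dim\mathcal R$, where $\mathcal R$ is the radical of $q|_{\mathcal N}$. If moreover $q_2(u)=\lim_{\varepsilon\downarrow0}\langle(H+\varepsilon)^{-1}Wu,Wu\rangle$ is nondegenerate on $\mathcal R$, then $N(\gamma)=p_r+n_+(q_2|_{\mathcal R})$.

**(c) Asymptotics.** Suppose that $\mathcal N_{i-1}$ is finite-dimensional and $q$ is nondegenerate on it. Then, for each integer $j$ with $p_{i-1}<j\le p_i$,
$$\gamma\,\varphi_i(\varepsilon_j(\gamma))\to1/\mu_j,$$
where $\mu_{p_{i-1}+1}\ge\mu_{p_{i-1}+2}\ge\cdots$ are the positive eigenvalues of the compact operator (9). For $W\ge0$ this covers every eigenvalue, and the scales do not depend on $W$.

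**(d) Degenerate $q$.** If $\kappa<\infty$ and all moments of $|W|$ are finite, then every $\varepsilon_j(\gamma)$ obeys a law (1), for some scale and some $\mu>0$. No condition on $q$ is needed.

**(e) Size of $\kappa$.** We have $\kappa=0$ if and only if $1/E\in L^1(\mathbb T^d)$. If $F$ is finite, then $\kappa<\infty$. In particular, $1\le\kappa<\infty$ at every edge when $d=2$ and $V$ is bounded.

Thus in dimension two the theorem describes all weakly coupled eigenvalues, for every bounded $V$ and every rapidly decaying $W$.

In Zelenko's setting we can also lower the decay requirement. Let $\rho_1=\langle x\rangle$, $\rho_2=\log(2+|x|)$, and $\rho_\nu=1$ for $\nu\ge3$. His hypothesis is equivalent to $\int W\rho_\nu^2<\infty$.

**Theorem 2.** Consider a simple Morse–Bott edge of codimension $\nu$, with Bloch functions $b_k$ normalized on the unit cell. Assume $\int|W|\rho_\nu<\infty$.

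If $\nu\ge3$, then $N(\gamma)=0$ for small $\gamma$. If $\nu\le2$, then (b) and (c) hold with $r=1$, $\mathcal N=\operatorname{span}\{b_k:k\in F\}$, and $\varphi_1=\varepsilon^{-1/2}$ for $\nu=1$, $\varphi_1=L$ for $\nu=2$. The $\mu_j$ are the positive eigenvalues of $A^{1/2}JA^{1/2}$, where
$$A=\frac{C_\nu}{(2\pi)^d}\int_F\frac{|wb_k\rangle\langle wb_k|}{\sqrt{\det\operatorname{Hess}^\perp E(k)}}\,dk,\qquad C_1=\sqrt2\,\pi,\quad C_2=2\pi.$$
If $W\ge0$, then $\gamma\mu_j\varphi_1(\varepsilon_j(\gamma))=1+O(\gamma)$.

The weight cannot be replaced by $\rho_\nu^t$ with $t<1$. Take $V=0$, $d=\nu\le2$ and $0<\eta<1-t$. Potentials equal at infinity to $|x|^{-2+\eta}$ ($d=1$) or $|x|^{-2}(\log|x|)^{-2+\eta}$ ($d=2$) give infinitely many eigenvalues for every $\gamma>0$, by Sturm oscillation.

The last theorem shows that the additional cases covered by Theorem 1 do occur.

**Theorem 3.** Let $d\ge2$. Let $\omega$ be a real polynomial with $\omega(-k)=\omega(k)$, $\omega(0)=0$, and $\omega>0$ in a punctured neighbourhood of $0$. Then some periodic $V\in C^\infty$ has a gap edge, attained by a single band, with $F=\{0\}$ and $E(k)\asymp\omega(k)$ near $0$.

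For $\omega=|k|^{2m}$ with $2m\ge d$, this edge has
$$\kappa=\binom{\lfloor m-d/2\rfloor+d}{d}.$$

For example, take $d=3$ and $m=2$. Every compactly supported $W\ge0$ then creates exactly one eigenvalue, with $\varepsilon_1\sim c\gamma^4$. By [Z] and [TY], this never happens for generic $V$.

We do not treat eigenfunction asymptotics or optimize $s$. When $\kappa=\infty$ and $W$ changes sign, we obtain asymptotics only for the eigenvalues covered by (c).

**Tools and credit.** Asymptotics of integrals by resolution of singularities go back to Bernstein–Gelfand and Atiyah [At]. Diagonalization after blowing up is due to Kurdyka and Paunescu [KP]. Counting by the inertia of $W$ on threshold states follows Weidl [We]. Combining a graph limit with a fixed point argument is an idea of Colin de Verdière [CdV].

We use three known facts.

1. $H$ has no eigenvalues ([RS, Theorem XIII.100], [Sh]).
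2. A nonzero solution of $Hu=0$ vanishes only on a null set ([FG], [JK]; for $d\le2$, add dummy variables). Thus $u\mapsto wu$ is injective on solutions.
3. Let $g\not\equiv0$ be real-analytic near a point. There is a proper analytic map $\sigma$ from a manifold onto a neighbourhood of that point, which is a diffeomorphism off the zeros of $g$, such that $g\circ\sigma$ and $\det\sigma'$ are, in common local coordinates, monomials times nonvanishing functions ([Hi], [BM]).

## 2. A normal form for the resolvent

**Lemma 4.** Let $M\ge0$ be an analytic Hermitian $n\times n$ matrix function on an open set $U\subset\mathbb R^d$. Let $j$ be real-analytic, with $j\det M$ vanishing on no open set, and let $0\le\chi\in C_c^\infty(U)$. There are finitely many *charts*, each consisting of:

- a cube $Q=[0,\eta]^d$ with $\eta\le1$, and a smooth function $\psi\ge0$ on $Q$;
- an analytic map $\sigma:Q\to U$, injective off a null set, with $|(j\circ\sigma)\det\sigma'|\asymp y^b$ for a multi-index $b$;
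- an analytic unit eigenvector $v(y)$ of $M(\sigma(y))$, whose eigenvalue $\lambda(y)$ is either positive on $Q$ or a monomial $y^a$ with $a\ne0$.

For all continuous $\xi:U\to\mathbb C^n$ and all $\varepsilon>0$, they satisfy
$$\int\chi|j|\,\langle(M+\varepsilon)^{-1}\xi,\xi\rangle\,dk=\sum_{\rm charts}\int_Q\frac{\psi\,y^b\,|\langle\xi\circ\sigma,v\rangle|^2}{\lambda(y)+\varepsilon}\,dy.$$

*Proof.* Partitions of unity let us work locally, both before and after a proper change of variables. We use induction on $n$.

For $n=1$, apply fact 3 to $jM$. Each factor becomes a monomial times a unit. If the monomial of $M$ is nonconstant, absorb its positive unit into one coordinate. Then split into orthants.

For $n>1$, let $M^\circ$ be the traceless part of $M$. If $M^\circ\equiv0$, use the case $n=1$. Otherwise apply fact 3 to $\operatorname{tr}\big((M^\circ)^2\big)$, which becomes a unit times $y^{2c}$. Every entry of $M^\circ\circ\sigma$ is $O(|y^c|)$, hence divisible by $y^c$. The quotient matrix is Hermitian, traceless and nonzero, so it has at least two distinct eigenvalues. Its Riesz projections split $M\circ\sigma$ locally into smaller analytic blocks. Apply the induction hypothesis to these, with $j$ replaced by $(j\circ\sigma)\det\sigma'$. ∎

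Near a point of $F$, choose an analytic orthonormal frame $e_1(k),\dots,e_n(k)$ of quasiperiodic functions for the spectral subspace of $H(k)$ near $0$. In this frame $H(k)$ is a matrix $M(k)\ge0$. By fact 1, $\det M$ vanishes on no open set.

Take finitely many cutoffs $\chi$ summing to $1$ near $F$. Apply Lemma 4 with $j=1$ and $\xi_i(k)=\int f\,\overline{e_i(k)}$. Charts with $\lambda>0$, and the rest of the spectrum, contribute to $(H+\varepsilon)^{-1}$ an operator holomorphic near $\varepsilon=0$. On each remaining chart put
$$u(y)=\sum_iv_i(y)\,e_i(\sigma(y)),\qquad\text{so that}\quad Hu(y)=y^au(y).$$

We have $u(y;x)=e^{i\sigma(y)\cdot x}\tilde u(y;x)$, where $\tilde u$ is periodic in $x$ and extends holomorphically in $y$ with values in $L^2$ of the cell. The equation persists for complex $y$. By the local $L^2$–$L^\infty$ estimate for solutions, $\tilde u$ is locally bounded, hence holomorphic, with values in $L^\infty$. Therefore
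$$|\partial_y^mu(y;x)|\le C_m\langle x\rangle^{|m|}.\tag{3}$$

For the Birman–Schwinger operator $K(\varepsilon)=w(H+\varepsilon)^{-1}w$ on $\mathfrak h$, we obtain
$$K(\varepsilon)=\sum_{\rm charts}\int_Q\frac{\psi\,y^b\,|wu(y)\rangle\langle wu(y)|}{y^a+\varepsilon}\,dy+(\text{holomorphic near }0).\tag{4}$$
Each chart also satisfies an inequality without the cutoff $\psi$:
$$\int_Q\frac{y^b|\langle wu(y),h\rangle|^2}{y^a+\varepsilon}\,dy\le C\langle K(\varepsilon)h,h\rangle+C'\|h\|^2.\tag{5}$$
To see this, use $|\langle\xi,v\rangle|^2/(\lambda+\varepsilon)\le\langle(M+\varepsilon)^{-1}\xi,\xi\rangle$, change variables by $\sigma$, and note that the negative part of $(H+\varepsilon)^{-1}$ is uniformly bounded.

Fix a chart and a multi-index $c$. Let $\theta=\min_l(c_l+1)/a_l$, where the quotient is $\infty$ if $a_l=0$. Let $I$ be the set of minimizing indices, and define
$$\Phi_c=\begin{cases}\varepsilon^{\theta-1}L^{|I|-1},&\theta<1,\\ L^{|I|},&\theta=1,\\ 1,&\theta>1.\end{cases}$$
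A prime on $y,a,b,c$ denotes the coordinates outside $I$.

**Lemma 5.** Let $G$ be continuous on $Q$ with values in a Banach space. Then $\int_QG\,y^c(y^a+\varepsilon)^{-1}dy=O(\Phi_c)$. If $\theta\le1$, then
$$\frac1{\Phi_c}\int_Q\frac{G\,y^c}{y^a+\varepsilon}\,dy\longrightarrow C\int G(0,y')\,(y')^{c'-\theta a'}dy',$$
where $C>0$ depends only on $a$, $I$ and $\theta$.

*Proof.* If $\theta>1$, then $y^{c-a}$ is integrable. Otherwise put $y_l=\eta e^{-t_l/a_l}$ for $l\in I$, and integrate first over the level sets $y^a=e^{-\tau}$. For fixed $y'$ these are simplices in $t$. The integral becomes
$$\int_0^\infty\frac{e^{-\theta\tau}\tau^{|I|-1}g(\tau)}{e^{-\tau}+\varepsilon}\,d\tau.$$
All exponents in $c'-\theta a'$ exceed $-1$. So $g$ is bounded and, by dominated convergence,
$$\lim_{\tau\to\infty}g(\tau)=\frac{1}{(|I|-1)!\,\prod_{l\in I}a_l}\int G(0,y')\,(y')^{c'-\theta a'}dy'.$$
For $g=1$, the $\tau$-integral is asymptotic to $\pi\Phi_c/\sin\pi\theta$ if $\theta<1$, and to $\Phi_c/|I|$ if $\theta=1$. Bounded ranges of $\tau$ contribute $O(1)$. ∎

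## 3. Threshold solutions

Let $s$ be the largest $|a|$ among the charts. In each chart apply Taylor's formula in each variable $y_l$, with remainder of order $a_l$. This gives
$$u(y)=\sum_{0\le m\le a}y^mu_m(y),\tag{6}$$
where $u_m$ depends only on those $y_l$ for which $m_l=a_l$. A decomposition of this form with continuous coefficients is unique, as one checks one variable at a time. By (3), $u_m=O(\langle x\rangle^s)$, and $y\mapsto wu_m(y)\in\mathfrak h$ is continuous whenever $\int|W|\langle x\rangle^{2s}<\infty$.

Put $\phi_m=\Phi_{b+2m}$, and let $I(m)$ be the corresponding set of minimizing indices. If $\phi_m\gg1$, then $m_l<a_l$ for every $l\in I(m)$. In that case $u_m$ does not depend on $y_{I(m)}$. Moreover $Hu_m=0$, because $\partial_l^{m_l}(y^au)$ vanishes at $y_l=0$.

Let $\varphi_1\gg\dots\gg\varphi_r$ be the unbounded scales among the $\phi_m$, over all charts. Define
$$\mathcal N_i=\operatorname{span}\{u_m(y):\ \text{any chart},\ y\in Q,\ \phi_m\in\{\varphi_1,\dots,\varphi_i\}\}.$$
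In $\mathfrak h$, put
$$\mathfrak e_i=\overline{w\mathcal N_i}\ominus\overline{w\mathcal N_{i-1}},\qquad \mathfrak n=\bigoplus_i\mathfrak e_i,\qquad \mathfrak d=\mathfrak n^\perp,$$
and let $P_i$ be the projection onto $\mathfrak e_i$. Finally, let $P=\mathbf 1_{[0,2\delta]}(H)$ and $Z_\varepsilon=(H+\varepsilon)^{-1/2}Pw$. Then $K(\varepsilon)=Z_\varepsilon^*Z_\varepsilon+O(1)$.

**Proposition 6.**

1. $Z_\varepsilon|_{\mathfrak d}$ is uniformly bounded.
2. The norm limits $A_{il}=\lim_{\varepsilon\downarrow0}(\varphi_i\varphi_l)^{-1/2}P_iK(\varepsilon)P_l$ exist. The operator $A=(A_{il})$ on $\mathfrak n$ is compact, nonnegative and injective.

*Proof.* Insert (6) into (4). The term with indices $m,\tilde m$ has scale $\Phi_{b+m+\tilde m}$, which is $O\big((\phi_m\phi_{\tilde m})^{1/2}\big)$ by Cauchy–Schwarz. The projection onto $\mathfrak d$ annihilates $wu_m$ if $\phi_m\gg1$, and $P_i$ annihilates it if $\phi_m\gg\varphi_i$. A bounded ratio of scales converges. Lemma 5 therefore gives everything except injectivity.

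Let $Ah=0$, where $h=\sum h_i$ and $h_i\in\mathfrak e_i$.

*Step 1: separating powers.* Put $h^\varepsilon=\sum\varphi_i(\varepsilon)^{-1/2}h_i$. For $t\ge1$,
$$\|Z_{t\varepsilon}h^\varepsilon\|\le\|Z_\varepsilon h^\varepsilon\|\to0.$$
Since $A\ge0$, this gives $A\sum t^{-\alpha_i/2}h_i=0$ for all $t\ge1$. Hence $A\sum_{\alpha_i=\alpha}h_i=0$ for each $\alpha$.

*Step 2: separating logarithms.* Suppose that $b+2m$ and $b+2\tilde m$ have the same $\theta\le1$. Then $(b_l+m_l+\tilde m_l+1)/a_l\ge\theta$, with equality exactly for $l\in I(m)\cap I(\tilde m)$. Consequently
$$\Phi_{b+m+\tilde m}=o\big((\phi_m\phi_{\tilde m})^{1/2}\big)\quad\text{unless }I(m)=I(\tilde m).$$
Thus $A_{il}=0$ whenever $i\ne l$ and $\alpha_i=\alpha_l$. With Step 1, this gives $\langle A_{ii}h_i,h_i\rangle=0$ for every $i$.

*Step 3: a single scale.* Fix $i$ and a chart, and put $f_m(y)=\langle wu_m(y),h_i\rangle$. This vanishes if $\phi_m\gg\varphi_i$. Group the indices $m$ with $\phi_m=\varphi_i$ according to $I=I(m)$. Within a group, the components $m_I$ are determined by $\theta$. So the sum of $y^mf_m$ over the group has the form $y_I^{m_I}G_I(y')$.

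Apply (5) to $h_i$ and divide by $\varphi_i$. The right side tends to $0$. By Lemma 5 and Step 2, the left side tends to
$$\sum_IC_I\int|G_I(y')|^2\,(y')^{b'-\theta a'}dy',\qquad C_I>0.$$
Hence every $G_I$ vanishes. By uniqueness in (6), $f_m\equiv0$ whenever $\phi_m=\varphi_i$. This holds in every chart, so $h_i\perp w\mathcal N_i$ and $h_i=0$. ∎

It follows that if $h\notin\mathfrak d$ and $h_i$ is its first nonzero component, then $\|Z_\varepsilon h\|^2\sim\langle A_{ii}h_i,h_i\rangle\varphi_i\to\infty$. Taking $W$ to be the indicator of a large ball proves **Theorem 1(a)**.

**Proof of Theorem 1(e).** By Lemma 4 and the change of variables used for (5), $1/E$ is integrable exactly when $y^{b-a}$ is integrable on every chart. In that case every $\phi_m$ equals $1$, so $\kappa=0$. Otherwise $\phi_0\gg1$ on some chart, and $0\ne u_0(0)\in\mathcal N$.

Suppose $F$ is finite, $\phi_m\gg1$ and $l\in I(m)$. The map $\sigma$ sends the connected face $\{y_l=0\}$ into $F$, hence to a single point $k_0$. So $\partial_l^{m_l}u|_{y_l=0}$, and with it $u_m$, takes values in the span of the derivatives of order at most $s$ of the $e_i$ at $k_0$. Thus $\kappa<\infty$.

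For $d=2$ and bounded $V$, the set $F$ is finite by [FK]. Near $k_0\in F$ we have $E(k)\le\operatorname{tr}M(k)\le C|k-k_0|^2$, so $1/E\notin L^1$. ∎

## 4. Counting and asymptotics

### Reduction to a semibounded problem

Put $R=wH^{-1}(1-P)w$ and $T_\gamma=\gamma(J-\gamma R)^{-1}$. For $\lambda\in[-\delta,0]$ and small $\gamma$, the compression of $H-\gamma W-\lambda$ to $\operatorname{ran}(1-P)$ has a uniformly bounded inverse. Let $\mathcal F(\lambda)$ be its Schur complement on $\operatorname{ran}P$. Then $\dim\ker\mathcal F(\lambda)=\dim\ker(H-\gamma W-\lambda)$. The Neumann series gives
$$\mathcal F(0)=HP-PwT_\gamma wP,\qquad \mathcal F'(\lambda)=-1+O(\gamma^2).$$

The operator $Pw$ is compact, so the essential spectrum of $\mathcal F(\lambda)$ starts at $|\lambda|$. Also $\mathcal F(-\delta)>0$. Each min–max value of $\mathcal F(\lambda)$ decreases in $\lambda$ at rate $1+O(\gamma^2)$. Hence $N(\gamma)$ equals the number of negative eigenvalues $-\tilde\varepsilon_j$ of $\mathcal F(0)$, and
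$$\varepsilon_j=\tilde\varepsilon_j\,(1+O(\gamma^2)),\qquad \#\{j:\tilde\varepsilon_j>\varepsilon\}=n_+(Z_\varepsilon T_\gamma Z_\varepsilon^*-1).\tag{7}$$

### Proof of Theorem 1(b)

By §3, $\mathfrak d$ is exactly the set of $h$ with $Pwh\in\operatorname{ran}(HP)^{1/2}$, and $Z_0=(HP)^{-1/2}Pw$ is bounded on $\mathfrak d$. Extend $Z_0$ by zero on $\mathfrak n$, and set
$$K_0=R+Z_0^*Z_0.\tag{8}$$

The form of $\mathcal F(0)$ is the restriction of $\|g\|^2-\langle T_\gamma h,h\rangle$ to
$$\mathcal G=\{(g,h)=((HP)^{1/2}v,\,wv):v\in\operatorname{ran}P\}.$$
The negative index of a bounded form does not change on passing to the closure of a subspace. Since $\mathcal G^\perp=\{(-Z_0h,h):h\in\mathfrak d\}$, we have
$$\overline{\mathcal G}=\{(g,\,Z_0^*g+n):g\in\operatorname{ran}P,\ n\in\mathfrak n\}.$$

For small $\gamma$ we have $1-Z_0T_\gamma Z_0^*\ge\frac12$. Completing the square in $g$ leaves the form
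$$-\langle(T_\gamma^{-1}-Z_0^*Z_0)^{-1}n,n\rangle=-\gamma\langle(J-\gamma K_0)^{-1}n,n\rangle$$
on $\mathfrak n$. This proves (2). If $W\ge0$, then $J=1$, and the form in (2) is positive definite by fact 2.

If $\kappa<\infty$, the form in (2) is a Hermitian matrix analytic in $\gamma$, so its inertia is constant for small $\gamma>0$. It equals
$$q(u)+\gamma\langle K_0Jwu,Jwu\rangle+O(\gamma^2).$$
For $u\in\mathcal R$ we have $Jwu\in\mathfrak d$, and the coefficient of $\gamma$ is $q_2(u)$ by monotone convergence. The Schur complement on $\mathcal R$ is therefore $\gamma q_2+O(\gamma^2)$. The remaining claims follow. ∎

### Proof of Theorem 1(c)

Let $\mathfrak m=w\mathcal N_{i-1}$. The compressions of $A$ and $J$ to this finite-dimensional space are invertible. Let $\hat A$ and $\hat J$ be the Schur complements on $\mathfrak e_i$ of the compressions of $A$ and $J$ to $\mathfrak m\oplus\mathfrak e_i$. Then $\hat A\ge0$ is compact and injective, and $n_+(\hat J)=p_i-p_{i-1}$. So
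$$\hat A^{1/2}\hat J\hat A^{1/2}\tag{9}$$
has exactly $p_i-p_{i-1}$ positive eigenvalues $\mu_j$.

Fix $t>0$ different from every $1/\mu_j$, and define $\varepsilon\to0$ by $\gamma\varphi_i(\varepsilon)=t$. On $\mathfrak m$ put $S=\sum_{l<i}\varphi_l^{-1/2}P_l$, so that $\|S\|^2=o(\gamma)$. Relative to $\mathfrak m\oplus\mathfrak m^\perp$, write $T_\gamma/\gamma=(J_{ab})_{a,b=1,2}$ and $Z_\varepsilon=(Z^{(1)},Z^{(2)})$. Put
$$X=(Z^{(1)}+Z^{(2)}J_{21}J_{11}^{-1})S,\qquad Y=\varphi_i^{-1/2}Z_\varepsilon P_i.$$
By Proposition 6, $X=Z^{(1)}S+o(1)$ and $\gamma^{1/2}Z^{(2)}=t^{1/2}Y+o(1)$. The Gram operator of $(X,Y)$ tends to the compression of $A$ to $\mathfrak m\oplus\mathfrak e_i$. Block factorization of $(J_{ab})$ gives
$$Z_\varepsilon T_\gamma Z_\varepsilon^*=X(\gamma S^{-1}J_{11}S^{-1})X^*+tY\hat JY^*+o(1).$$

The first term acts on $\operatorname{ran}X$. There it has $p_{i-1}$ positive eigenvalues, and its inverse has norm $O(\|S\|^2/\gamma)=o(1)$. The second term is bounded. Let $\Pi$ be the projection onto $(\operatorname{ran}X)^\perp$. Taking a Schur complement,
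$$n_+(Z_\varepsilon T_\gamma Z_\varepsilon^*-1)=p_{i-1}+n_+\big(t\,\Pi Y\hat JY^*\Pi-1+o(1)\big).$$

The nonzero eigenvalues of $\Pi Y\hat JY^*\Pi$ are those of $(Y^*\Pi Y)^{1/2}\hat J(Y^*\Pi Y)^{1/2}$, and $Y^*\Pi Y\to\hat A$ in norm. So for small $\gamma$ the right side equals $p_{i-1}+\#\{j:t\mu_j>1\}$.

Let $p_{i-1}<j\le p_i$. By (7), eventually $\gamma\varphi_i(\tilde\varepsilon_j)<t$ if $t>1/\mu_j$, and $\gamma\varphi_i(\tilde\varepsilon_j)\ge t$ if $t<1/\mu_j$. Since $\varepsilon_j\sim\tilde\varepsilon_j$, the limit follows. For $W\ge0$ and a given $j$, apply this with the least $i$ such that $\dim\mathcal N_i\ge j$. ∎

## 5. Proof of Theorem 1(d)

Call a Banach-valued function of $\varepsilon$ *expandable* if it has an asymptotic expansion, to all orders in $\varepsilon$, of the form
$$\sum_{n\ge n_0}\varepsilon^{n/D}f_n(1/L),$$
where $D\in\mathbb N$ and each $f_n$ is meromorphic at $0$. Such a function is either *flat*, meaning $O(\varepsilon^\infty)$, or has a nonzero limit after division by a scale.

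Sums and products of expandable functions are expandable. By geometric series, so are the reciprocal of a nonflat scalar function, and $(1-f)^{-1}$ when $f$ takes values in a Banach algebra and $\limsup\|f\|<1$.

**$K(\varepsilon)$ is expandable.** By (3) and the moment assumption, $G=\psi|wu\rangle\langle wu|$ is smooth on $Q$. For small $c>0$, insert into (4) the formula
$$\frac1{y^a+\varepsilon}=\frac1{2\pi i}\int_{\operatorname{Re}z=c}\frac{\pi}{\sin\pi z}\,y^{-za}\varepsilon^{z-1}dz.$$
Integration by parts continues $\int_QG\,y^{b-za}dy$ meromorphically. Its poles are rational with a common denominator, and away from them it grows at most polynomially in vertical strips. Moving the contour to the right gives the expansion.

**A scalar equation.** Write $K$ in blocks on $\mathfrak n\oplus\mathfrak d$, and put $S=\sum_{i\le r}\varphi_i^{-1/2}P_i$. Then $SK_{11}S\to A$, which is invertible because $\kappa<\infty$. Also $SK_{12}=O(1)$ and $K_{22}=O(1)$. Hence
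$$K_{11}^{-1},\qquad \Psi=\binom{1}{K_{21}K_{11}^{-1}},\qquad K'=K-\Psi K_{11}\Psi^*$$
are bounded and expandable. If $-\varepsilon$ is an eigenvalue of $H-\gamma W$, then $J-\gamma K(\varepsilon)$ has a kernel, and therefore
$$\mathcal D(\gamma,\varepsilon):=\det\big(K_{11}^{-1}-\gamma\Psi^*(J-\gamma K')^{-1}\Psi\big)=0.$$

The function $\mathcal D$ is expandable with values in the bounded holomorphic functions of $\gamma$ on a small disc. It is not flat, since $\mathcal D(0,\varepsilon)=1/\det K_{11}$. After division by a scale, it therefore converges uniformly to a nonzero holomorphic function. Let $n_*$ be the order of that function at $\gamma=0$.

Along a branch $\varepsilon=\varepsilon_j(\gamma)$, the Taylor terms of order above $n_*$ are negligible compared with the term of order $n_*$. Terms with flat coefficients are negligible compared with the term of order $0$. We obtain a finite relation
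$$\sum_nc_n\gamma^n\zeta_n(\varepsilon)\,(1+o(1))=0,$$
with $c_n\ne0$ and scales $\zeta_n$.

**Dominant balance.** Take any sequence $\gamma\to0$. Pass to a subsequence along which the ratios of the $\gamma^n\zeta_n$ to the largest of them converge. At least two limits are nonzero, say for $n<n'$. Then $\gamma\varphi(\varepsilon)\to t\in(0,\infty)$, where $\varphi=(\zeta_{n'}/\zeta_n)^{1/(n'-n)}$.

Every index $l$ with a nonzero limit satisfies $\zeta_l/\zeta_n=\varphi^{l-n}$, because a scale with a finite positive limit equals $1$. Summing over these $l$ gives $\sum c_lt^l=0$. So only finitely many pairs $(\varphi,t)$ can occur.

For small $\eta$ and $\gamma_1$, the sets
$$\{\gamma\in(0,\gamma_1):|\gamma\varphi(\varepsilon_j(\gamma))/t-1|<\eta\}$$
associated with these pairs are disjoint and cover $(0,\gamma_1)$. They are open, since $N(\gamma)$ is constant and $\varepsilon_j$ is continuous. By connectedness only one pair occurs. This gives (1) with $\mu=1/t$. ∎

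## 6. Proof of Theorem 2

The proofs of (b) and (c) use only Proposition 6, so we verify it under the weaker decay assumption.

Use tubular coordinates $k=(z,y)$, with $z\in F$ and $y\in\mathbb R^\nu$, so that $E\asymp|y|^2$. Choose $b_k$ smoothly over each of finitely many pieces of $F$. Then $K(\varepsilon)=B^*B+O(1)$, where
$$(Bh)(k)=(2\pi)^{-d/2}(E(k)+\varepsilon)^{-1/2}\langle h,wb_k\rangle.$$
Define $B_0$ by replacing $b_{(z,y)}$ with $b_{(z,0)}$. As in (3), the difference of these two functions is $O(\min(1,|y|\langle x\rangle))$. Hence
$$\|B-B_0\|_{\rm HS}^2\le C\int|W(x)|\int_{|y|<1}\frac{\min(1,|y|\langle x\rangle)^2}{|y|^2}\,dy\,dx\le C\int|W|\rho_\nu.$$

If $\nu\ge3$, then $B_0$ is uniformly bounded, and Proposition 6 holds with $r=0$.

If $\nu\le2$, integration in $y$ gives $B_0^*B_0=\varphi_1A+O(\varphi_1^{1/2})$. Also $B_0$ vanishes on $\ker A=(w\mathcal N)^\perp$. This proves Proposition 6, and shows that $\|K-\varphi_1A\|=O(\varphi_1^{1/2})$.

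It remains to prove the error estimate for $W\ge0$. By [Z, Proposition 6.1], $K-\varphi_1A$ is the sum of a uniformly bounded operator and an operator with kernel $O\big(w(x)\rho_\nu(x-x')w(x')\big)$. Eigenfunctions of $A$ with eigenvalue $\mu_j>0$ are $O(w)$, and $\rho_\nu(x-x')\le C(\rho_\nu(x)+\rho_\nu(x'))$. So the compression of $K-\varphi_1A$ to that eigenspace is $O(1)$.

By perturbation theory, the $j$th eigenvalue of $K$ is
$$\varphi_1\mu_j+O(1)+O\big(\|K-\varphi_1A\|^2/\varphi_1\big)=\varphi_1\mu_j+O(1).$$
Since $T_\gamma=\gamma(1+O(\gamma))$, the estimate follows from (7). ∎

## 7. Proof of Theorem 3

### Step 1: a trigonometric model

By the Łojasiewicz inequality, $\omega\ge c|k|^{2m}$ near $0$ for some $m$. The functions $\sin k_l$ are odd local coordinates. So there is a finite-dimensional space $\mathcal T$ of real even trigonometric polynomials that maps bijectively onto the real even $2m$-jets at $0$.

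Take the element of $\mathcal T$ with the jet of $\omega$, and add a large multiple of $\big(\sum_l(1-\cos k_l)\big)^{m+1}$. The result $\Omega$ satisfies $\Omega\asymp\omega$ near $0$, and $\Omega\ge c'|k|^{2m}$ on $[-\pi,\pi]^d$. Let $\tau$ range over the closed unit ball $\mathcal B$ of $\mathcal T$.

### Step 2: a nearest-neighbour model

A *network* is a periodic graph with finite quotient, real on-site terms and nonzero real edge weights, all continuous in $\tau$. The function $\Omega+\tau$ is the Bloch matrix of a network with one vertex per cell. We use two parallel edges for each Fourier coefficient, to keep the weights nonzero.

Apply the following moves periodically. Each adds finite clusters of vertices whose matrix is invertible. Eliminating these clusters by a Schur complement restores the previous network.

*Subdivision.* Replace an edge of weight $t$ by a path with unit weights and any number $n\ge1$ of interior vertices. If $T$ is the tridiagonal matrix on those vertices, elimination gives the weight $(-1)^n/\det T$. Set all diagonal entries of $T$ except the first equal to $3$, and solve for the first to obtain $t$. Adjust the on-site terms at the two ends to cancel the diagonal contributions.

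*Uncrossing ($d=2$).* Replace two short crossing edges of weight $1$ by a central vertex with on-site term $-1$, joined to the four ends with weight $1$. Elimination adds $1$ to all sixteen entries among the ends. Cancel the unwanted entries by four edges of weight $-1$ around the crossing, and by adjusting the on-site terms.

*Splitting.* Attach to a vertex $x$ a path $x,x'',x'$ with weights $1,-1$ and zero on-site terms at $x'',x'$. Move two edges from $x$ to $x'$, choosing cyclically adjacent edges if $d=2$. The new block is $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$, and elimination identifies the values at $x$ and $x'$. The degree of $x$ drops by one.

Draw the graph periodically in general position. Subdivide its edges, remove crossings if $d=2$, and split vertices until all degrees are at most $3$. The resulting embedded graph can be deformed periodically so that its edges are internally disjoint paths in a fine cubic grid. After halving the mesh, two occupied grid points are neighbours only if they are consecutive on a path. Subdivide along these paths, and rescale the grid to $\mathbb Z^d$.

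We obtain a periodic set $\mathcal X\subset\mathbb Z^d$ and periodic real numbers $c_x(\tau)$, continuous in $\tau$, with the following property. The Bloch matrix $h_\tau(k)$ of the nearest-neighbour adjacency operator on $\mathcal X$ plus $\operatorname{diag}(c_x)$ satisfies
$$\det h_\tau(k)=C(\tau)\,(\Omega+\tau)(k).\tag{10}$$
Here $C(\tau)\ne0$ is continuous, and equals the principal minor obtained by deleting the original vertex.

### Step 3: distant wells

Let $G$ be the kernel of $(1-\Delta)^{-1}$, so that $G(z)\asymp|z|^{-(d-1)/2}e^{-|z|}$ at infinity. Choose a nonzero radial function $0\le v\in C_c^\infty(\{|x|<1\})$. Let $B(z)$ be the operator with kernel $v(x)G(x-x'+z)v(x')$.

Normalize $v$ so that the top eigenvalue of $B(0)$ is $1$. By Perron–Frobenius it is simple, with a normalized radial eigenfunction $\chi\ge0$. For large $\ell$ and any $z$ with $|z|=\ell$, put $\eta=\langle B(z)\chi,\chi\rangle$. This number depends only on $\ell$, and $\eta\asymp G(z)\asymp\|B(z)\|$. Define
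$$V_{\tau,\ell}=-\sum_{x\in\mathcal X}g_x\,v(\cdot-\ell x)^2,\qquad g_x=(1-\eta c_x(\tau))^{-1}.$$

Let $H_0=-\Delta+V_{\tau,\ell}$. In the fibre $k$, write $H_0(k)+1=\mathcal L-YgY^*$. Here $\mathcal L=1-\Delta$, and $Y$ places at each well a function multiplied by $v$. Put $\mathcal K(k)=Y^*\mathcal L^{-1}Y-g^{-1}$. The kernels of $H_0(k)+1$ and $\mathcal K(k)$ have the same dimension. When they are trivial,
$$(H_0(k)+1)^{-1}=\mathcal L^{-1}-\mathcal L^{-1}Y\mathcal K^{-1}Y^*\mathcal L^{-1},\qquad -\mathcal K^{-1}=g+gY^*(H_0(k)+1)^{-1}Yg.\tag{11}$$

The blocks of $Y^*\mathcal L^{-1}Y$ are Bloch sums of the operators $B(\ell(x-x'))$. The terms with $|x-x'|\ge\sqrt2$ total $o(\eta)$ as $\ell\to\infty$, uniformly for $|\operatorname{Im}k|\le1$. Hence $\mathcal K=\bigoplus(B(0)-1)+O(\eta)$, and its compression to $\bigoplus\mathbb C\chi$ is $\eta(h_\tau+o(1))$.

The complementary block has a bounded inverse. So the Schur complement of $\mathcal K$ on $\bigoplus\mathbb C\chi$ is $\eta\tilde h_\tau(k)$, where $\tilde h_\tau=h_\tau+o(1)$ uniformly in $\tau$ and $k$. The matrix $\tilde h_\tau$ is holomorphic in $k$ and continuous in $\tau$. For real $k$ it is Hermitian, and $\tilde h_\tau(-k)=\overline{\tilde h_\tau(k)}$. By (10),
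$$\det\tilde h_\tau/C(\tau)=\Omega+\tau+r_\tau,$$
where $r_\tau$ is real and even on $\mathbb R^d$ and tends to $0$ uniformly on the strip.

### Step 4: exact tuning

Send $\tau$ to the element of $\mathcal T$ with the $2m$-jet of $-r_\tau$. For large $\ell$ this is a continuous map of $\mathcal B$ into itself, so it has a fixed point by Brouwer's theorem.

At that point, $\tau+r_\tau$ is $o(1)$ on the strip and has zero $2m$-jet. Cauchy's estimates give $|\tau+r_\tau|\le o(1)|k|^{2m}$ on $[-\pi,\pi]^d$. Fix $\ell$ large. Then $|\det\tilde h_\tau|\asymp\Omega$ on the torus, and $\tilde h_\tau(0)$ has a nonzero cofactor.

Thus $-1\in\sigma(H_0(k))$ only for $k=0$, where it is a simple eigenvalue. Let $\lambda(k)$ be the band through it. By (11) and Cramer's rule, for small $k\ne0$,
$$|\lambda(k)+1|^{-1}\asymp\|\mathcal K(k)^{-1}\|\asymp\|\tilde h_\tau(k)^{-1}\|\asymp\omega(k)^{-1}.$$
A punctured ball is connected when $d\ge2$, so $\lambda(k)+1$ has constant sign there. Hence $-1$ is a gap edge. Rescaling to period one proves the first assertion.

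### Step 5: the value of $\kappa$

Let $\omega=|k|^{2m}$, and let $f\in L^2$ have compact support. Suppose the analytic function $\langle f,b_k\rangle$ vanishes to order exactly $l$ at $0$. Then $\langle(H+\varepsilon)^{-1}f,f\rangle$ has order $\varepsilon^{(2l+d)/(2m)-1}$ if $2l+d<2m$, has order $L$ if $2l+d=2m$, and is bounded otherwise.

The derivative $\partial_k^\alpha b_k|_{k=0}$ equals $(ix)^\alpha b_0$ plus terms of lower degree in $x$ with periodic coefficients. These derivatives are therefore linearly independent. By Theorem 1(a), $\kappa$ is the number of multi-indices with $|\alpha|\le m-d/2$, as claimed.

For $d=3$ and $m=2$, this gives $\kappa=1$ with scale $\varepsilon^{-1/4}$. Theorem 1(c) then gives $\varepsilon_1\sim c\gamma^4$. ∎
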